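# Every extra dimension of a soft vector spin can give an exponential advantage

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that analog Ising machines find ground states more often when their spins are vectors, with little further benefit beyond three dimensions. In this work, we prove that the advantage exists and that, in general, it does not saturate at any fixed dimension. For every $K\ge2$ we construct an Ising problem with at most $64K^2$ spins. On it, linear gain annealing combined with any of three dimensional annealing methods finds the ground state with probability near one in dimension $K$ and above, and near zero in every smaller dimension. Copies of this problem give an exponential separation. Dimension $K$ succeeds in polynomial time, while smaller dimensions succeed with exponentially small probability for every run time and every spatially uniform annealing schedule below a fixed gain ceiling.

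## I. Introduction

Many combinatorial optimization problems amount to minimizing the Ising energy [1],

$$E_{\rm Ising}=-\frac12\sum_{i,j=1}^N J_{ij}s_is_j,\qquad s_i=\pm1 .$$

Analog machines replace each $s_i$ by a continuous amplitude and let the amplitudes grow under an increasing gain. Calvanese Strinati and Conti proposed using $d$-dimensional vectors that are gradually forced onto one axis, a process called *dimensional annealing* [2]. Cummins and Berloff introduced a cross-product penalty for the same purpose [3].

Syed, Wang, and Berloff placed these ideas in one model of *soft vector spins* and compared three annealing methods for $d\le5$ [4]. Their success probabilities rose from $d=1$ to $d=3$ and changed little afterwards. Larger simulations [5] and an optical experiment [6] have since added support for vector spins. This evidence is numerical or experimental.

The closest rigorous results we know concern the static landscape of unit-length spins. For almost every $J$, there are no spurious second-order critical points once $d(d+1)/2>N$ [7]. They occur on a set of positive measure when $d(d+1)/2+d\le N$ [8], and special matrices have spurious minima up to $d=N/2$ [9]. These results do not determine the outcome of annealing. A machine may never visit a trap, and the anisotropy may later remove it.

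In this work, we analyze the time-dependent equations of Ref. [4] from their random initial conditions to the final readout. We establish three facts.

1. The success probability can jump from nearly zero to nearly one at any prescribed dimension $K$, for all three methods.
2. The dimension needed can be as large as $\sqrt N/8$.
3. For each fixed $K$, the advantage of dimension $K$ over $K-1$ can be exponential in $N$, even if the smaller machine retunes its schedules.

Our construction builds on the observation that scalar machines are guided by the leading eigenvector of $J$ [10], which vector spins can overcome [3]. We place $K-1$ misleading eigenvectors above the correct one, so that the correct mode needs a spare dimension in which to grow. Related mode-by-mode growth is known in matrix factorization [11], and flows of subspaces are a standard tool for such equations [12].

Sec. II defines the model and the problem class. Sec. III states and proves the results, and Sec. IV discusses their scope.

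## II. Model

### A. Base model and dimensional reduction mechanisms

Let $X$ be the $N\times d$ matrix whose rows are the spins $\boldsymbol x_i$. Put $\Delta=\mathrm{diag}(|\boldsymbol x_i|^2)$ and $Q=X^\top X$, and let $\Pi$ project onto the components $2,\dots,d$. Multiples of the identity are written as scalars. The equations of Ref. [4] are

$$
\dot X=(a(t)-\Delta+J)X-
\begin{cases}
\|J\|\,b(t)\,X\Pi &\text{(AGA)},\\
b(t)\,JX\Pi &\text{(MA)},\\
\|J\|\,b(t)\,X(\operatorname{tr}Q-Q)/N &\text{(GCPP)}.
\end{cases}\tag{1}
$$

The cases are anisotropic gain annealing, metric annealing, and the generalized cross product penalty. The last term vanishes for $d=1$.

### B. Annealing schedules and projection

The entries of $X(0)$ are independent and uniform on $[-0.1,0.1]$. Write $T$ for the run time and $g=a+\lambda_{\max}(J)$ for the gain above threshold. The *standard protocol* is the linear one of Ref. [4],

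$$
g(t)=\min\Big(\frac{t}{0.4T},2\Big),\qquad b(t)=\min\Big(\frac{(t-t_b)_+}{0.6T},1\Big),\qquad t_b=0.2T .
$$

For a gain ceiling $A\ge2$, we call a piecewise continuous schedule *admissible* if $g\le A$ and $b\ge0$. For MA we also require $b$ to be nondecreasing and at most 1, as in the definition of that method.

The output is $s_i=\operatorname{sign}(\boldsymbol x_i\cdot\pi)$. For AGA and MA, $\pi$ is the first axis. For GCPP we use the rule of Ref. [4]: flip all spins into the hemisphere of $\boldsymbol x_1$ and take their average as $\pi$, or the first axis if this average is shorter than $10^{-5}$.

### C. Problem class

Fix $K\ge2$ and put $L=K-1$. Let $\ell$ be the least power of 4 with $\ell\ge\max(L,4)$. There are $\ell/2+1$ mutually unbiased orthonormal bases of $\mathbb R^\ell$ [13]. Their vectors and the negatives of these give $\ell(\ell+2)$ unit vectors $e$.

The mean of $(e\cdot e')^4$ over all pairs is $3/[\ell(\ell+2)]$, which is the equality case of Sidelnikov's inequality [14]. The vectors therefore have the same moments as the uniform distribution on the sphere up to order four.

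We take $n=4\ell(\ell+2)\le64K^2$ sites, each with labels $u_i\in\mathbb R^L$ and $w_i>0$.

- Each $e$ gives two *outer* sites, with $u_i=\sqrt{2\ell}\,(e^1,\dots,e^L)$ and $w_i^2=w_+^2=2\ell/(\ell+2)$.
- The other $n/2$ sites are *inner*, with $u_i=0$ and $w_i^2=w_-^2=4/(\ell+2)$.

Let $\langle\cdot\rangle$ be the average over sites. The $n\times K$ matrix $U=(w,u)$, with columns numbered $0,\dots,L$, then satisfies

$$
\begin{aligned}
\langle U_jU_k\rangle&=\delta_{jk},\\
\langle U_jU_kU_lU_m\rangle&=\beta(\delta_{jk}\delta_{lm}+\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl})-\gamma\,\delta_{j0}\delta_{k0}\delta_{l0}\delta_{m0}.
\end{aligned}\tag{2}
$$

Here $\beta=w_+^2$, $\alpha=\langle w^4\rangle$, and $\gamma=3\beta-\alpha$. We have $1\le\alpha<\beta<2$, with gap

$$\kappa=\beta-\alpha=4(\ell-2)/(\ell+2)^2 .$$

For a small $\delta\in(0,1]$ and a large $\lambda$, define

$$
\hat J_{ij}=\frac{\lambda\,u_i\cdot u_j+(\lambda-\delta)\,w_iw_j}{n}.
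$$

Group the sites into twins $i,i'$ with equal labels. The coupling matrix $J$ agrees with $\hat J$, except that $J_{ii}=0$ and $J_{ii'}=2\hat J_{ii}$. It acts as $\hat J$ on vectors that are equal on twins, and has eigenvalue $-2\hat J_{ii}\ge-\lambda/4$ on the difference of two twins. With $V$ the column space of $U$,

$$
Ju=\lambda u,\qquad Jw=(\lambda-\delta)w,\qquad -\lambda/4\preceq J\preceq0\ \text{ on }V^\perp. \tag{3}
$$

In particular, $\|J\|=\lambda_{\max}(J)=\lambda$.

To find the ground states, let $\bar s_+$ and $\bar s_-$ be the outer and inner magnetizations of $s$, with $\bar s_+\ge0$ after a global flip. Bessel's inequality on the outer sites gives $|\langle us\rangle|^2\le(1-\bar s_+^2)/2$. Hence

$$
\frac{s^\top Js}{n\lambda}\le\frac{1-\bar s_+^2}{2}+\Big(1-\frac\delta\lambda\Big)\frac{(w_+\bar s_++w_-|\bar s_-|)^2}{4},
$$

with equality at $s=(1,\dots,1)$. The right side increases with $|\bar s_-|$. At $|\bar s_-|=1$ it is concave in $\bar s_+$, and its slope at $\bar s_+=1$ is $(1-\delta/\lambda)w_+(w_++w_-)/2-1$. This is positive for large $\lambda$, because $w_+>w_-$ and $w_+^2+w_-^2=2$. The inequality is strict for $\bar s_+=1$, $\bar s_-=-1$. The only ground states are therefore $\pm(1,\dots,1)=\pm\operatorname{sign}w$.

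### D. Low-gain limit

We consider dimensions $d\le D$ for an arbitrary fixed $D\ge K$. The letter $C$ denotes constants that depend only on $K,D,A$, and on the small parameters $\delta,\eta,\zeta$ once these are fixed. The constants in this subsection and in Eqs. (11) and (12) do not depend on those parameters. Vectors and matrices with $n$ rows carry the norm $\|v\|^2=\langle|v|^2\rangle$. Derivatives of norms are one-sided where necessary.

Put $\Lambda=\lambda-J\succeq0$. All three methods have the form

$$
\dot X=(g-\Delta-\Lambda)X-X\Gamma+\hat b\,\Lambda X\Pi, \tag{4}
$$

where $\Gamma(t)\succeq0$ is a $d\times d$ matrix. For AGA and MA, $\Gamma=\lambda b\Pi$. We have $\hat b=b$ for MA and $\hat b=0$ otherwise.

Decompose $X=UM+Z$, with the columns of $Z$ in $V^\perp$. Let $c^\top$ be the first row of $M$ and $F$ the remaining $L$ rows, so that

$$X=wc^\top+uF+Z.$$

Define

$$
S=F^\top F,\quad R=S+cc^\top,\quad p=\operatorname{tr}S,\quad q=|c|^2,\quad r=p+q,\quad \rho=\|X\|^2 .
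$$

Equation (4) gives

$$
\dot\rho\le2g\rho-2\langle|\boldsymbol x|^4\rangle\le2\rho(g-\rho). \tag{5}
$$

Thus $\rho\le\rho_*=\max(A,D/100)$ and $\|\Delta\|\le n\rho\le C$. Every column of $Z$ is damped at a rate of at least $\lambda-A$, so

$$
\|Z\|\le C(e^{-\lambda t/2}+1/\lambda). \tag{6}
$$

Let $\Delta_0$ be the value of $\Delta$ at $Z=0$, and let $e_0$ be the first basis vector of $\mathbb R^K$. By Eq. (2),

$$U^\top\Delta_0U/n=\beta r+2\beta MM^\top-\gamma q\,e_0e_0^\top .$$

Since $MM^\top M=MR$, projecting Eq. (4) onto $V$ yields

$$
\begin{aligned}
\dot M&=MW+e_0c^\top(\nu+\hat b\delta\Pi)+E,\\
W&=g-\beta r-2\beta R-\Gamma,\qquad \nu=\gamma q-\delta .
\end{aligned}\tag{7}
$$

The remainder is $E=-U^\top[(\Delta-\Delta_0)UM+\Delta Z]/n$. For every $\xi\in\mathbb R^d$,

$$
|E\xi|\le C\big(\sqrt\rho\,\|Z\|\,|M\xi|+\rho\,\|Z\xi\|\big). \tag{8}
$$

The matrix $W$ acts from the right, so it mixes the columns of $M$ without changing their span. We remove it by letting $\xi$ solve $\dot\xi=-W\xi$. Such solutions cover all of $\mathbb R^d$ at each time. With $y=M\xi=(c\cdot\xi,f)$ and $z=Z\xi$,

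$$
\begin{aligned}
\dot y&=e_0\,(\nu\,c\cdot\xi+\hat b\delta\,c\cdot\Pi\xi)+E\xi,\\
\dot z&=-\Lambda z+\hat b\Lambda Z\Pi\xi+\beta rz+2\beta ZR\xi-(\Delta X\xi)_\perp ,
\end{aligned}\tag{9}
$$

where $\perp$ denotes the part in $V^\perp$. Both $g$ and $\Gamma$ have dropped out.

## III. Dynamics and optimization performance

### A. Comparison of dimensions

**Theorem 1.** *Let $2\le K\le D$. There are $\delta>0$ and $C_0$ with the following property. If $0<\varepsilon\le1/2$, $\lambda\ge\varepsilon^{-C_0}$, and $T\ge\lambda^2$, then the standard protocol on $J$ gives, for each of AGA, MA, and GCPP,*

$$
p_{\rm success}\le\varepsilon\quad(1\le d<K),\qquad p_{\rm success}\ge1-\varepsilon\quad(K\le d\le D).
$$

**Theorem 2.** *Fix also $A\ge2$, and keep the same $\delta$. There are $c_0>0$ and $C_0$ with the following property. Take $m$ uncoupled copies of $J$, so that $N=mn$, with $0<\varepsilon\le1/2$ and $\lambda\ge(m/\varepsilon)^{C_0}$.*

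*(a) For $K\le d\le D$, AGA and MA under the standard protocol with $T=\lambda^2$ find a ground state with probability at least $1-\varepsilon$.*

*(b) For $d<K$, take any of the three methods, any admissible schedule, and any run time. Except with probability $e^{-c_0N}$, the output differs from every ground state in at least $c_0N$ spins.*

Below, "large $\lambda$" means that $C_0$ is chosen large enough. We take $A=2$ when proving Theorem 1.

### B. Initial transient

Consider the standard protocol for $t\le t_b$, where $b=0$. Let $k=\min(d,K)$.

The columns of $M(0)$ are independent, and their projections onto unit vectors have bounded densities. The least singular value of a $k$-column matrix is at least $k^{-1/2}$ times the least distance from one column to the span of the others. With probability at least $1-\varepsilon/2$, the first $k$ columns of $M(0)$ therefore have least singular value at least $\varepsilon/C$. If $d<K$, the same holds for $F(0)$. We assume these bounds throughout the proof of Theorem 1.

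For a fixed $\xi$, the vector $v=X\xi$ solves $\dot v=(g-\Delta-\Lambda)v$. Hence

$$
\tfrac{d}{dt}\|Z\xi\|\le(g-\lambda)\|Z\xi\|+C|M\xi|,\qquad
\tfrac{d}{dt}|M\xi|\ge(g-C)|M\xi|-C\|Z\xi\| .
$$

Let $\chi$ be the maximum of $\|Z\xi\|/|M\xi|$ over $\xi$ supported on the first $k$ coordinates. Then $\dot\chi\le-\lambda\chi+C(1+\chi^2)$ and $\chi(0)\le C/\varepsilon$. For large $\lambda$ and such $\xi$, it follows that

$$
\begin{gathered}
\chi\le\frac C\varepsilon e^{-\lambda t/2}+\frac C\lambda,\qquad
\int_0^t(\chi+\|Z\|)\le\frac{C(\varepsilon^{-1}+t)}{\lambda},\\
|M\xi|\ge\frac\varepsilon Ce^{-Ct}|\xi| .
\end{gathered}\tag{10}
$$

### C. Dimensions below $K$

Choose $\eta\le1/(8K)$ with $4\gamma\rho_*\eta^2\le\delta/2$, and then a sufficiently small $\zeta\le1/(4\sqrt n)$. Call a state *trapped* if $F$ has rank $d$ and, for all $\xi\ne0$,

$$
\phi:=\frac{|c\cdot\xi|}{|F\xi|}\le\eta,\qquad \psi:=\frac{\|Z\xi\|}{|F\xi|}\le\zeta .
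$$

For MA we also need the quantity $\Omega=p\,(S^{-1})_{11}\ge1$.

**Lemma.** *Suppose that a state is trapped with $\Omega\le\Omega_0$, where $\Omega_0\ge2d$ and $\lambda\ge C\sqrt{\Omega_0}$. After any admissible continuation, the output has at least $3n/64$ spins of each sign. When $\hat b=0$, this holds for every $\Gamma(t)\succeq0$ and every axis $\pi$.*

*Proof.* In a trapped state $q\le\eta^2\rho_*$, so $\nu\le-\delta/2$. We also have $\|Z\|^2\le\zeta^2p$ and $\rho\le3p$. Equation (8) then gives $|E\xi|\le C\zeta p|f|$. In particular, $f$ cannot reach zero in finite time. Furthermore,

$$\|ZR\xi\|\le\zeta|MM^\top M\xi|\le C\zeta|f|.$$

Because $|\xi_1|^2\le(S^{-1})_{11}|f|^2$, we have $|F\Pi\xi|\le(1+\sqrt\Omega)|f|$. Put $b_*=1/[8(1+\sqrt{\Omega_0})]$. While $\hat b\le b_*$ (and $\Omega\le\Omega_0$ in the case of MA), Eq. (9) gives

$$
\dot\phi\le-\frac\delta2\phi+\frac{\delta\eta}8+C\zeta,\qquad
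\dot\psi\le-\lambda\psi+\frac{\lambda\zeta}4+C. \tag{11}
$$

For small $\zeta$ and large $\lambda$, the right sides are negative at $\phi=\eta$ and $\psi=\zeta$, respectively. The state therefore stays trapped. For $\hat b=0$ this holds forever.

For MA we must also control $\Omega$. Equation (7) gives $\dot S=WS+SW+E'$, where $-C\zeta pS\preceq E'\preceq C\zeta pS$. Write $\omega=(S^{-1})_{11}$. We use $\operatorname{tr}S^2\ge p^2/d$, the fact that $\Gamma$ annihilates the first axis, and the bound $|c_1(S^{-1}c)_1|\le\eta^2\sqrt{p\omega}$. These give

$$
\begin{aligned}
\frac{\dot p}{2p}&\le g-\beta r-\frac{2\beta p}d+C\zeta p,\\
\frac{\dot\omega}{2\omega}&\le-g+\beta r+\frac{2\beta}\omega+2\beta\eta^2\sqrt{\frac p\omega}+C\zeta p .
\end{aligned}
$$

Adding them and using $\Omega\ge1$,

$$
\frac{\dot\Omega}{2\Omega}\le-2\beta p\Big(\frac1d-\frac1\Omega-\eta^2-C\zeta\Big). \tag{12}
$$

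This is negative at $\Omega=\Omega_0$. Both the trap and the bound $\Omega\le\Omega_0$ thus persist until the time $t_*$ at which $b$ passes $b_*$.

After $t_*$, monotonicity of $b$ and $b_*\lambda\ge2A$ give $\|X\Pi\|^2\le\rho_*e^{-b_*\lambda(t-t_*)}$. The first column of $X$ obeys the $d=1$ equation with an extra diagonal term of norm at most $n\|X\Pi\|^2$. For this column alone, while $\phi\le2\eta$ and $\psi\le\zeta$, the same calculation gives

$$
\dot\phi\le-\delta\phi/2+C\zeta+C\|X\Pi\|^2,\qquad \dot\psi\le-\lambda\psi+C .
$$

Hence $\psi\le\zeta$ and $\phi\le\eta+C/(b_*\lambda)\le2\eta$ at all later times.

In every case the projected state is $X\pi=uf+w\,(c\cdot\pi)+z$ with $f\ne0$. At each site, the last two terms together are at most $(2\sqrt2\,\eta+\sqrt n\,\zeta)|f|<|f|/2$ in modulus. By Eq. (2), $u\cdot f$ has second moment $|f|^2$ and fourth moment at most $6|f|^4$. The Paley–Zygmund inequality gives $|u_i\cdot f|\ge|f|/2$ on at least a fraction $3/32$ of the sites. By the symmetry $u\to-u$, half of these have each sign. ∎

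It remains to show that the standard protocol enters the trap. For $t\le\delta T/(10\gamma)$ we have $b=0$ and $g\le\delta/(4\gamma)$. By Eq. (5), $\rho\le\delta/(2\gamma)$ after time $2\gamma/\delta$. Throughout this interval, therefore,

$$\int_{t'}^{t}\nu\le C-\delta(t-t')/2 .$$

Equations (8) and (9) give $\dot\phi\le\nu\phi+C(\chi+\|Z\|)(1+\phi)^2$, and $\phi(0)\le C/\varepsilon$. With Eq. (10),

$$
\phi(t)\le\frac C\varepsilon e^{-\delta t/2}+\frac{C(\varepsilon^{-1}+t)}\lambda\sup_{t'\le t}(1+\phi(t'))^2 .
$$

For large $\lambda$, this keeps $\phi\le C/\varepsilon$ up to a time $t_0=C\log(1/\varepsilon)$, at which $\phi\le\eta$. At that time $\psi\le\chi(1+\phi)\le\zeta$, and the last bound in Eq. (10) gives $\Omega\le\varepsilon^{-C}$. The Lemma applies and proves Theorem 1 for $d<K$.

### D. Dimensions $K$ and above

#### 1. Growth of the ground-state mode

We first show that $q$ cannot remain small. Let $M_K$ be the square matrix formed by the first $K$ columns of $M$. For $t\le t_b$, Eqs. (7) and (8) give

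$$
\dot M_K=\big[g-\beta r-2\beta MM^\top+\nu e_0e_0^\top+O(\chi+\|Z\|)\big]M_K .
$$

Taking the trace,

$$
\tfrac d{dt}\log|\det M_K|\ge Kg-\beta(K+2)r-\delta-C(\chi+\|Z\|).
$$

Since $S$ has rank at most $L$, Eq. (2) shows that at $Z=0$

$$
\langle|\boldsymbol x|^4\rangle=\beta(r^2+2\operatorname{tr}R^2)-\gamma q^2\ge\beta(1+2/L)\,p^2 .
$$

A nonzero $Z$ changes the left side by at most $C\rho\|Z\|$. Using Eq. (5) and $p^2/\rho\ge2p-\rho=r-2q-\|Z\|^2$, we obtain

$$
\frac{\dot\rho}{2\rho}\le g-\beta(1+2/L)(r-2q)+C\|Z\| .
$$

Set $\mu=K-2/(K+1)$, so that $\mu(1+2/L)=K+2$. The terms in $r$ then cancel in the derivative of $\Phi=\log|\det M_K|-\frac\mu2\log\rho$:

$$
\dot\Phi\ge\frac{2g}{K+1}-\delta-4(K+2)\,q-C(\chi+\|Z\|). \tag{13}
$$

Now $|\det M_K|\le\rho^{K/2}$ implies $\Phi\le C$, whereas $\Phi(0)\ge-C\log(1/\varepsilon)$. Integrate Eq. (13) over $[0,T/10]$, where $\int g=T/80$. If $\delta\le1/[16(K+1)]$ and $\lambda$ is large, Eq. (10) gives

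$$
\int_0^{T/10}q\,dt\ge\frac{T}{320(K+1)(K+2)} .
$$

Since $q\le\rho_*$, there is a constant $q_1>0$, independent of $\delta$, and a time $t_1\in[q_1T,T/10]$ with $q(t_1)\ge q_1$. From then on, $g\ge q_1$.

#### 2. Suppression of the other modes

Let $\theta=\|F\|_{\rm op}/|c|$, and let $\mathcal L=c^\top\Gamma c/q$ be the loss that dimensional annealing imposes on $c$. For $t\ge t_1$, Eqs. (6) and (8) give $E=O(1/\lambda)$.

We evaluate $\dot F=FW+O(1/\lambda)$ on a leading singular pair of $F$, and take the inner product of the equation for $\dot c$ with $c$. This gives

$$
\begin{aligned}
\tfrac d{dt}\|F\|_{\rm op}&\le\big(g-\beta p-\beta q-2\beta\|F\|_{\rm op}^2\big)\|F\|_{\rm op}+C/\lambda,\\
\tfrac d{dt}|c|&\ge\big(g-\delta-\mathcal L-\beta p-\alpha q-2\beta\|F\|_{\rm op}^2\big)|c|-C/\lambda .
\end{aligned}
$$

Since $p\le L\theta^2q$, it follows that

$$
\begin{aligned}
\dot\theta&\le-(\kappa q-\delta-\mathcal L)\,\theta+\frac{C(1+\theta)}{\lambda|c|},\\
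\frac{\dot q}{2q}&\ge g-\delta-\mathcal L-\big[\alpha+\beta(L+2)\theta^2\big]q-\frac C{\lambda|c|}.
\end{aligned}\tag{14}
$$

Define $\theta_1=\sqrt{\rho_*/q_1}$ and $q_2=q_1/\big(4[\alpha+\beta(L+2)\theta_1^2]\big)$. Neither depends on $\delta$, so we may now fix

$$
\delta=\min\Big\{\frac1{16(K+1)},\ \frac{q_1}4,\ \frac{\kappa q_2}2,\ \frac\kappa{32}\Big\}.
$$

Before $t_b$ we have $\mathcal L=0$. By Eq. (14), the region $\theta\le\theta_1$, $q\ge q_2$ is invariant for large $\lambda$, and it contains the state at $t_1$. Inside it, $\dot\theta\le-\kappa q_2\theta/2+C/\lambda$. Hence $\theta\le C/\lambda$ on $[0.16T,t_b]$.

On that interval $g\ge0.4$, so $\dot q/(2q)\ge0.1$ whenever $q\le1/8$. At $t_b$ we therefore have

$$
X=wc^\top+O(1/\lambda),\qquad q\ge1/8 . \tag{15}
$$

After $t_b$, $g\ge1/2$. By Eq. (14), the bounds $q\ge1/8$ and $\theta\le C/\lambda$ persist, and with them Eq. (15), as long as

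$$
\mathcal L\le\kappa/32 . \tag{16}
$$

We complete the argument by showing that, for each method, Eq. (15) in turn keeps $\mathcal L$ strictly below $\kappa/32$.

#### 3. Generalized cross product penalty

Here $\Gamma=\lambda b(\rho-X^\top X/n)$ and $X^\top X/n\succeq cc^\top$. Thus

$$\mathcal L\le\lambda(\rho-q)=\lambda(p+\|Z\|^2)\le C/\lambda,$$

and Eq. (15) holds until the end of the run. All spins then lie within an angle $O(1/\lambda)$ of $c$, and their average has length above $0.1$. The output is a ground state.

#### 4. Anisotropic gain and anisotropic metric

Put $h=\lambda b$, so that $\mathcal L=h|\Pi c|^2/q$. We must show that $c$ turns towards the first axis before $h$ becomes appreciable.

Up to time $t_b$, the flow commutes with rotations of spin space. The uniform distribution on the initial cube is at most $C$ times the uniform distribution on its circumscribed ball, which is rotation invariant. Outside a further event of probability $\varepsilon/2$, we thus have $|c_1(t_b)|\ge\varepsilon/C$. By symmetry, take $c_1>0$.

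For $j=1,3$, consider the convex cones

$$
\mathcal K_j=\{v=wv_0+uf+z:\ z\in V^\perp,\ |f|\le jv_0,\ \|z\|\le j\lambda^{-1/2}v_0\}.
$$

Let $H=g-\Delta-\Lambda$, and suppose that Eq. (15) holds and $h\le3$. Then $\Delta=q\,\mathrm{diag}(w^2)+O(1/\lambda)$. Within either cone, the flows generated by $H$ and by $H+b\Lambda$ both satisfy

$$
\begin{aligned}
\dot v_0&=(g-\delta-\alpha q)v_0+O(\lambda^{-1/2})v_0,\\
\dot f&=(g-\beta q)f+O(\lambda^{-1/2})v_0,\\
\tfrac d{dt}\|z\|&\le(g-\lambda/2)\|z\|+Cv_0 .
\end{aligned}
$$

Because $\kappa q-\delta\ge3\kappa/32$, both flows preserve both cones.

Let $x^1$ be the first column of $X$, and $x^l$ any other column. Define

$$
v^\pm=x^1\pm\tau x^l,\qquad \tau(t)=\frac{c_1(t_b)}{2\sqrt{\rho_*}}\exp\Big(\frac12\int_{t_b}^th\Big).
$$

At $t_b$, the vectors $x^1$ and $v^\pm$ lie in $\mathcal K_1$ for large $\lambda$. By Eq. (4),

$$
\dot x^1=Hx^1,\qquad \dot v^\pm=(H+\hat b\Lambda-h/2)\,v^\pm+(h/2-\hat b\Lambda)\,x^1 .
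$$

So $x^1$ stays in $\mathcal K_1$. The operator $h/2-\hat b\Lambda$ equals $h/2$ for AGA and $b(J-\lambda/2)$ for MA. By Eq. (3), it maps $\mathcal K_1$ into $\mathcal K_3$. Hence $v^\pm$ stays in $\mathcal K_3$, which implies $\tau|c_l|\le c_1\le\sqrt{\rho_*}$.

During the ramp, $\dot h=\lambda/(0.6T)\le2/\lambda$, so $\int h\ge\lambda h^2/4$. We conclude that

$$
|\Pi c|^2\le C\varepsilon^{-2}e^{-\lambda h^2/4}\qquad(h\le3).
$$

For larger $h$, Eq. (4) directly gives $\frac d{dt}\|X\Pi\|\le(2-h)\|X\Pi\|$, and therefore

$$
|\Pi c|^2\le\rho_*e^{-\lambda(h-2)^2/2}\qquad(h\ge3).
$$

In both ranges, $\mathcal L\le h\min(1,8|\Pi c|^2)<\kappa/32$ for large $\lambda$. Equation (15) thus holds until time $T$, when $|c_1|\ge1/3$. Every entry $x_i^1=w_ic_1+O(1/\lambda)$ has the same sign, so the output is a ground state. This completes the proof of Theorem 1. ∎

### E. Exponential separation

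Under AGA and MA, the copies evolve independently. Part (a) of Theorem 2 follows from Theorem 1, with $\varepsilon/m$ in place of $\varepsilon$, and a union bound.

For part (b), take a small multiple of the first $d$ columns of $u$ as the state of one copy. It lies inside the initial cube and has $c=0$, $Z=0$, and $\Omega=d$. A neighborhood of it, independent of $\lambda$ and $m$, consists of trapped states with $\Omega\le2d$. Each copy starts in this neighborhood independently, with a fixed probability $P_0>0$.

By Chernoff's bound, at least $P_0m/2$ copies do so, except with probability $e^{-P_0m/8}$. The Lemma applies to each of them. This includes GCPP, where the copies interact only through a common matrix $\Gamma(t)\succeq0$. Each trapped copy differs from both of its ground states in at least $3n/64$ spins. This proves part (b). ∎

## IV. Discussion

We have proved that vector spins can outperform scalar spins under all three dimensional annealing methods of Ref. [4], and that a separation of the same kind exists between any two consecutive dimensions. The diminishing returns observed there beyond $d=3$ are therefore not a general property of the dynamics. With 96 spins, our construction already places the entire jump between $d=3$ and $d=4$, or between $d=4$ and $d=5$. For each fixed $K$, Theorem 2 gives a polynomial time to solution in dimension $K$ and an exponential expected number of runs in dimension $K-1$.

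The mechanism is a competition for directions in spin space. When $d<K$, the misleading modes occupy every direction, and by Eq. (9) neither uniform gain nor anisotropy lets the correct mode in. When $d\ge K$, a direction remains free. The correct mode grows there and then suppresses the others, because it saturates itself less than it saturates them ($\alpha<\beta$).

The results have several limits.

- The instances are constructed. We make no claim about the benchmark ensembles of Ref. [4], and we have not optimized the constants or their dependence on $K$.
- Our couplings are large compared with the gain window, unlike the normalization used for those benchmarks. After rescaling to $\|J\|=1$, this corresponds to operation close to threshold.
- The gain is uniform over sites and the dynamics is noiseless. The site-dependent feedback schedule, also studied in Ref. [4], is not covered.
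- Theorem 1 uses a connected graph, but Theorem 2 uses uncoupled copies. It bounds the machine run on the whole instance, and is not a hardness statement for other algorithms. Its part (a) is proved for AGA and MA only.

Whether amplitude feedback admits a similar hierarchy of dimensions remains open.
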